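\documentclass[10pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clz}{\mathcal{Z}}
\newcommand{\clt}{\mathcal{T}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\fq}{f^{\mathrm{q}}}
\newcommand{\fa}{f^{\mathrm{a}}}
\newcommand{\uO}{u_{\mathsf O}}
\newcommand{\uY}{u_{\mathsf Y}}

\begin{document}

\title{Critical Behavior of the Ising Model on Preferential Attachment Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
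Let $\clg_n$ be the random graph in which each new vertex sends $m\ge2$ edges to
older vertices, chosen with probability proportional to degree plus $\delta>-m$.
Consider the ferromagnetic Ising model on $\clg_n$. We determine its magnetization
and the singular part of its pressure up to constant factors, uniformly in the
temperature and in a bounded external field. For $\delta>0$ the spontaneous
magnetization is of order $\exp(-K/\sqrt{\beta-\beta_c})$, with an explicit $K$.
The transition thus has the infinite order singularity that Bauer, Coulomb and
Dorogovtsev (2005) predicted for growing networks. The estimates also cover the
annealed pressure and bond percolation. The upper bounds come from a discounted
control problem for a self-interacting chain.
\end{abstract}

\section{Introduction}

This work concerns the order of the Ising phase transition on growing random
graphs. On static sparse random graphs the picture is well understood. The
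pressure is given by the Bethe formula \cite{DM,DMS}, and on the configuration
model the magnetization vanishes at the critical point like a power of
$\beta-\beta_c$ \cite{DGH}. Graphs built by adding one vertex at a time are
expected to behave very differently. Bauer, Coulomb and Dorogovtsev \cite{BCD}
analyzed a mean-field model of a growing network and found an essential
singularity of Berezinskii--Kosterlitz--Thouless type. The standard sparse model
of a growing network is the preferential attachment graph. For it, van der
Hofstad and Ray \cite{HR} established the thermodynamic limit and computed
$\beta_c$. To our knowledge, the behavior near $\beta_c$ has remained open, as has
the location of the annealed critical point.

Our aim is to answer both questions for all $m\ge2$ and $\delta>-m$. The main
result, Theorem \ref{thm:main}, involves a single explicit function $L$ of the
temperature, which is infinite for $\beta\le\beta_c$. In an external field
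$h\in(0,1]$, the excess of the pressure over its high temperature value is of
order $e^{-L}+h^2$, in both the quenched and the annealed setting. The
magnetization is of order $e^{-L/2}+h$. When $\delta>0$, $L$ diverges like
$(\beta-\beta_c)^{-1/2}$. Then the magnetization vanishes faster than every power
of $\beta-\beta_c$, and the linear response to the field stays bounded up to and
at $\beta_c$.

The closest rigorous results concern percolation. Bollob\'as, Janson and Riordan
\cite{BJR} proved that the transition in the uniformly grown random graph has
infinite order. Riordan \cite{Rio} obtained the size of the small giant component
for $\delta=0$. Eckhoff, M\"orters and Ortgiese \cite{EMO} found the logarithmic
asymptotics of the giant component in a preferential attachment model with
conditionally independent edges and random out-degrees. For the model with fixed
out-degree, Hazra, van der Hofstad and Ray \cite{HHR} found the percolation
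threshold. Percolation estimates bound the Ising magnetization only from below,
because the random-cluster measure dominates Bernoulli percolation. The principal
new ingredient here is a matching upper bound. As a by-product we obtain the
percolation probability up to constant factors for every $\delta>-m$.

The idea behind the upper bound is taken from Budhiraja, Waterbury and
Zoubouloglou \cite{BWZ}. They study exponential functionals of chains whose
transition law depends on their own empirical measure. They write such a
functional as the value of a control problem with relative entropy cost, and they
run time backwards on a logarithmic scale. In that clock the problem is autonomous
and its cost carries the discount $e^{-s}$. We observe that the averaged Ising
partition function is a functional of this kind. We then show that no controller
can make a profit on a horizon shorter than $L-O(1)$, where $L$ is the blow-up
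time of a Riccati equation. Any profit must be made beyond that horizon, and so is
discounted by $e^{-L}$. The essential singularity is this discount factor. The
large deviation principle of \cite{BWZ} is not itself used, since we need
estimates that are uniform near $\beta_c$.

For the lower bound we compare with percolation on the local limit of $\clg_n$. As
in the work on percolation cited above, the survival equations are studied through
differential equations in the logarithm of the age. They lead to the same Riccati
equation as the control problem, and this is why the two bounds match. A
discounted energy identity then carries the estimate from the oldest vertices to a
typical one with only a constant loss.

\subsection{Notation}
Throughout, $m\ge2$ and $\delta>-m$ are fixed. We set
\[
w\doteq2m+\delta,\qquad \chi\doteq\frac{m+\delta}{w},\qquad
\gamma\doteq\frac mw=1-\chi,\qquad
\kappa\doteq\chi-\frac12=\frac12-\gamma=\frac{\delta}{2w},
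\]
\[
A\doteq m\chi=(m+\delta)\gamma,\qquad b_0\doteq(m-1)\gamma,\qquad
b_1\doteq(m+\delta+1)\chi,\qquad b\doteq\sqrt{b_0b_1}.
\]
The letters $c,C$ denote constants in $(0,\infty)$ that depend only on
$(m,\delta)$ and may change from line to line. We write $f\asymp g$ when
$cg\le f\le Cg$. For probability measures $\mu,\nu$ on a finite set,
$R(\mu\|\nu)$ is the relative entropy and $\langle\mu,g\rangle$ is the integral of
$g$. Finally $x^+\doteq\max\{x,0\}$ and $e^{-\infty}\doteq0$.

\subsection{Outline}
Section \ref{sec:main} defines the model and states the results. Section
\ref{sec:rep} gives the control representation, from which the upper bound is
derived in Section \ref{sec:up}. Section \ref{sec:low} treats the lower bound, and
Section \ref{sec:proof} completes the proof of the main theorem. In Section
\ref{sec:ex} we evaluate $L$ in the three regimes $\delta>0$, $\delta=0$ and
$\delta<0$. An elementary estimate for the Riccati equation is in the Appendix.

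\section{Setting and Main Result}\label{sec:main}

\subsection{Description of the Model}
The multigraph $\clg_2$ consists of the vertices $1,2$ joined by $m$ edges. Let
$d_v(k)$ be the degree of $v$ in $\clg_k$. Given $\clg_k$, the vertex $k+1$ is
joined to $m$ vertices drawn independently from the law
\[
v\mapsto\frac{d_v(k)+\delta}{wk-2m},\qquad 1\le v\le k.
\]
Thus the edge set $E_n$ of $\clg_n$ has $m(n-1)$ elements. For $\beta,h\ge0$ put
$\theta\doteq\tanh\beta$ and $\eta\doteq\tanh h$. The normalized Ising partition
function is
\[
\clz_n(\beta,h)\doteq\frac{1}{2^n(\cosh\beta)^{|E_n|}}\sum_{\sigma\in\{-1,1\}^n}
\exp\Big(\beta\sum_{uv\in E_n}\sigma_u\sigma_v+h\sum_{v}\sigma_v\Big).
\]
The quenched and annealed excess pressures and the magnetization are
\[
\fq_n\doteq n^{-1}\EE\log\clz_n,\qquad \fa_n\doteq n^{-1}\log\EE\clz_n,\qquad
M_n\doteq\partial_h\fq_n .
\]
So $M_n$ is the expected Gibbs average of a uniformly chosen spin. Let $\partial F$
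be the set of vertices of odd degree in $F\subseteq E_n$. The identity
$e^{\beta\sigma_u\sigma_v}=(1+\theta\sigma_u\sigma_v)\cosh\beta$ and its analogue
for the field give the usual expansion
\begin{equation}\label{eq:ht}
\clz_n(\beta,h)=(\cosh h)^n\sum_{F\subseteq E_n}\theta^{|F|}\eta^{|\partial F|}.
\end{equation}
In particular $0\le\fq_n\le\fa_n$, and both are nondecreasing in $\beta$. Also,
$\fq_n$ is convex in $h$.

We will need the local limit of $\clg_n$, the \emph{P\'olya point tree} $\clt$. We
describe it in terms of log-ages: a vertex born at time $e^{-s}n$ has log-age $s$.
The log-age of the root $o$ is exponential with rate $1$. Every other vertex has a
label, $\mathsf O$ if it is older than its parent and $\mathsf Y$ if it is
younger. Vertices reproduce independently given their labels and log-ages. A
vertex of log-age $s$ has the following two independent families of children.
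\begin{itemize}
\item Children labeled $\mathsf O$. There are $m-1$ of them if the vertex has
label $\mathsf Y$, and $m$ otherwise. Their log-ages are $s$ plus independent
exponential variables of rate $\chi$.
\item Children labeled $\mathsf Y$. Their log-ages form a Poisson process on
$(0,s)$ with intensity $\Gamma\gamma e^{\gamma(s-y)}dy$. Here $\Gamma$ is a Gamma
variable with unit scale. Its shape is $m+\delta+1$ if the vertex has label
$\mathsf O$, and $m+\delta$ otherwise.
\end{itemize}
The mean degree of $o$ is $m+(m+\delta)(\chi^{-1}-1)=2m$. The next result is due
to Berger, Borgs, Chayes and Saberi \cite{BBCS} for $\delta\ge0$; see \cite{GHHR}
for the full range $\delta>-m$.

\begin{theorem}[\cite{BBCS,GHHR}]\label{thm:loc}
Let $o_n$ be a uniformly chosen vertex of $\clg_n$. For every fixed radius, the
ball around $o_n$ in $\clg_n$ converges in distribution, as a rooted graph, to the
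ball around $o$ in $\clt$.
\end{theorem}

Declare each edge of $\clt$ open with probability $\theta$, independently. We
write $\zeta(\theta)$ for the probability that the open cluster $\clc$ of $o$ is
infinite.

\subsection{Statement of Results}
Define
\begin{equation}\label{eq:Q}
Q_\theta(r)\doteq\theta(b_0+2Ar+b_1r^2)-2\kappa r,\qquad
\theta_c\doteq\frac{\kappa^+}{A+b},\qquad
\beta_c\doteq\operatorname{artanh}\theta_c .
\end{equation}
This is the critical value found in \cite{HHR,HR}. The polynomial $Q_\theta$ is
strictly positive on $[0,\infty)$ exactly when $\theta>\theta_c$. In that case let
\[
\Lambda(r)\doteq\int_0^r\frac{dy}{Q_\theta(y)},\qquad
L=L(\theta)\doteq\Lambda(\infty).
\]
Thus $L$ is the blow-up time of the Riccati equation $r'=Q_\theta(r)$, $r(0)=0$.
For $\theta\le\theta_c$ set $L\doteq\infty$. By monotone convergence,
$L(\theta)\to\infty$ as $\theta\downarrow\theta_c$.

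\begin{theorem}\label{thm:main}
There are $c,C\in(0,\infty)$, depending only on $(m,\delta)$, such that the
following hold for every $\beta\ge0$.
\begin{enumerate}
\item[(a)] For $h\in[0,1]$,
\[
c(e^{-L}+h^2)\le\liminf_{n\to\infty}\fq_n(\beta,h)
\le\limsup_{n\to\infty}\fa_n(\beta,h)\le C(e^{-L}+h^2).
\]
\item[(b)] For $h\in(0,1]$,
\[
c(e^{-L/2}+h)\le\liminf_{n\to\infty}M_n(\beta,h)
\le\limsup_{n\to\infty}M_n(\beta,h)\le C(e^{-L/2}+h).
\]
\item[(c)] $c\,e^{-L/2}\le\zeta(\theta)\le C\,e^{-L/2}$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:proof}. Let
$M(\beta)\doteq\lim_{h\downarrow0}\limsup_nM_n(\beta,h)$ be the spontaneous
magnetization. The evaluation of $L$ in Section \ref{sec:ex} gives the following.

\begin{corollary}\label{cor:main}
As $\beta\downarrow\beta_c$,
\[
M(\beta)\asymp\zeta(\tanh\beta)\asymp
\begin{cases}
\exp\big(-K/\sqrt{\beta-\beta_c}\,\big), & \delta>0,\\[3pt]
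\big(\frac{m-1}{m+1}\big)^{1/(2\beta)}, & \delta=0,\\[3pt]
\beta^{(2m+\delta)/|\delta|}, & \delta<0,
\end{cases}
\]
where
\[
K\doteq\frac{\pi(2m+\delta)}
{2\sqrt{\delta(1-\theta_c^2)}\;\big[m(m-1)(m+\delta)(m+\delta+1)\big]^{1/4}}.
\]
In each case the quenched and annealed excess pressures at $h=0$ are of order
$M(\beta)^2$.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item By part (a), $\fa_n(\beta,0)\to0$ if and only if $\beta\le\beta_c$. The
annealed and quenched critical points therefore coincide. They differ for
generalized random graphs \cite{GGHP}.
\item We use the term `infinite order' as in \cite{BJR}, to mean that the order
parameter vanishes faster than any power. We do not prove that the pressure is
infinitely differentiable at $\beta_c$, and we do not identify the constant
prefactors.
\item For $\delta=0$, percolation was treated in \cite{Rio}, and we claim no
novelty for that case of part (c).
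\end{enumerate}
\end{remark}

\section{A Stochastic Control Representation}\label{sec:rep}

Give the vertices independent uniform spins $\sigma_1,\sigma_2,\ldots$,
independent of the graph. For $k\ge3$, let $\tau_{k,1},\ldots,\tau_{k,m}$ be the
spins of the $m$ vertices chosen by $k$, and let
$\xi_k\doteq(\sigma_k,\tau_{k,1},\ldots,\tau_{k,m})$. For $k\ge2$ put
\[
t_k\doteq k-2\gamma,\qquad
Y_k\doteq\frac1w\sum_{v\le k}(d_v(k)+\delta)\sigma_v,\qquad
X_k\doteq Y_k/t_k\in[-1,1].
\]
For $\xi=(\sigma,\tau_1,\ldots,\tau_m)\in\{-1,1\}^{m+1}$ and $x\in[-1,1]$ define
\[
G(x)(\xi)\doteq\frac12\prod_{j=1}^m\frac{1+x\tau_j}{2},\qquad
\psi(\xi)\doteq\chi\sigma+\frac1w\sum_{j=1}^m\tau_j,\qquad
g(\xi)\doteq h\sigma+\sum_{j=1}^m\log(1+\theta\sigma\tau_j).
\]
Note that $|\psi|\le1$ and $g\le m\log2+h$. By the attachment rule, the
conditional law of $\xi_{k+1}$, given $\clg_k$ and $\sigma_1,\ldots,\sigma_k$, is
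$G(X_k)$. Moreover $Y_{k+1}=Y_k+\psi(\xi_{k+1})$. So $\{\xi_k\}$ is a
self-interacting chain, whose transition law depends on the past through the
running average of $\psi$. Averaging over the graph and the spins together gives
\begin{equation}\label{eq:lap}
\EE\clz_n=\EE\Big[(1+\theta\sigma_1\sigma_2)^me^{h(\sigma_1+\sigma_2)}
\exp\sum_{k=3}^ng(\xi_k)\Big].
\end{equation}

A \emph{control} consists of a possible value $\bar Y_2$ of $Y_2$ and a sequence
$\bar\mu_3,\ldots,\bar\mu_n$ of probability measures on $\{-1,1\}^{m+1}$, where
$\bar\mu_{k+1}$ is a function of $\bar\xi_3,\ldots,\bar\xi_k$. The controlled
chain draws $\bar\xi_{k+1}$ from $\bar\mu_{k+1}$ and sets
$\bar Y_{k+1}=\bar Y_k+\psi(\bar\xi_{k+1})$ and $\bar X_k=\bar Y_k/t_k$. Its
reward at step $k$ is
\[
J_k\doteq\langle\bar\mu_{k+1},g\rangle-R\big(\bar\mu_{k+1}\|G(\bar X_k)\big)
\le m\log2+h.
\]
The following is the form of the standard representation (cf.\ \cite{DE,BWZ})
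that we need.

\begin{proposition}\label{prop:rep}
For $n\ge3$, with the supremum taken over all controls,
\[
\log\EE\clz_n\le m\log2+2h+\sup\EE\sum_{k=2}^{n-1}J_k .
\]
\end{proposition}

\begin{proof}
Bound the first two factors in \eqref{eq:lap} by $2^me^{2h}$ and condition on
$Y_2$. Let $\Pi$ be the conditional law of $(\xi_3,\ldots,\xi_n)$, and let
$F\doteq\sum_kg(\xi_k)$. If $\bar\Pi$ is the probability measure proportional to
$e^F\Pi$, then
$\log\langle\Pi,e^F\rangle=\langle\bar\Pi,F\rangle-R(\bar\Pi\|\Pi)$. Take as the
control the successive conditional laws of $\bar\Pi$. By the chain rule for
relative entropy, the right side equals $\EE\sum_kJ_k$.
\end{proof}

\begin{remark}
This remark is only motivation. In the reversed logarithmic time
$s=\log(t_n/t_k)$, the normalized reward formally becomes
\[
\int_0^\infty e^{-s}\big[\langle\mu(s),g\rangle-R(\mu(s)\|G(x(s)))\big]ds,\qquad
x'=x-\langle\mu,\psi\rangle .
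\]
This is a discounted problem of the type found in \cite{BWZ}. Near $x=0$ it is
linear-quadratic, which suggests a test function $a(s)x^2$ with $a$ solving a
Riccati equation. We carry this out directly in discrete time.
\end{remark}

\section{Upper Bound}\label{sec:up}

\begin{theorem}\label{thm:up}
For all $\beta,h\ge0$, we have $\limsup_n\fa_n(\beta,h)\le C(e^{-L}+h^2)$.
\end{theorem}

\subsection{The Hamiltonian}
Let $H(x,\lambda)\doteq\log\langle G(x),e^{g+\lambda\psi}\rangle$. This function
is $1$-Lipschitz in $\lambda$. By Jensen's inequality, for every probability
measure $\mu$ and every $\lambda\in\RR$,
\begin{equation}\label{eq:dual}
\langle\mu,g\rangle-R(\mu\|G(x))+\lambda\langle\mu,\psi\rangle\le H(x,\lambda).
\end{equation}
The next lemma says that $H$ lies below its second order Taylor polynomial
everywhere on the positive quadrant, and not only near the origin.

\begin{lemma}\label{lem:H}
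For $x\in[-1,1]$ and $\lambda\in\RR$, with $v\doteq|x|+|\lambda|/w$,
\[
H(x,\lambda)\le\gamma|\lambda x|+\frac{\gamma\lambda^2}{2w}
+\frac{(h+\chi|\lambda|)^2}{2}+m\theta v\,(h+\chi|\lambda|)
+\frac{m(m-1)}{2}\theta^2v^2 .
\]
\end{lemma}

\begin{proof}
Expand $e^{h\sigma+\lambda\psi}\prod_j(1+\theta\sigma\tau_j)$ into monomials in
the spins. Under $G(x)$ each monomial has mean $0$ or a power of $x$. Hence
$e^{H}$ is a power series in $(x,\lambda)$ with nonnegative coefficients, and
$H(x,\lambda)\le H(|x|,|\lambda|)$. We may thus assume $x,\lambda\ge0$.

Put $\lambda'\doteq\lambda/w$. By Hoeffding's lemma, a spin $\tau$ of mean $x$
satisfies $\log\EE e^{\lambda'\tau}\le\lambda'x+\lambda'^2/2$. Under the law
tilted by $e^{\lambda'\tau}$, its mean is
\[
y=\frac{x+\tanh\lambda'}{1+x\tanh\lambda'}\in[0,v].
\]
Therefore, with $z\doteq\theta y$, $h'\doteq h+\chi\lambda$ and $\sigma$ uniform,
\[
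H(x,\lambda)\le\gamma\lambda x+\frac{\gamma\lambda^2}{2w}
+\log\EE\big[e^{h'\sigma}(1+z\sigma)^m\big].
\]
Let $\nu_j$ be the mean of $\sigma$ under the law proportional to
$e^{h'\sigma}(1+z\sigma)^j$. Then $\nu_0=\tanh h'$ and
$\nu_{j+1}=(\nu_j+z)/(1+z\nu_j)$, so that $0\le\nu_j\le h'+jz$. It follows that
\[
\log\EE\big[e^{h'\sigma}(1+z\sigma)^m\big]
=\log\cosh h'+\sum_{j=0}^{m-1}\log(1+z\nu_j)
\le\frac{h'^2}{2}+mzh'+\frac{m(m-1)}{2}z^2 .
\]
Since $z\le\theta v$, the lemma follows.
\end{proof}

\subsection{The Test Function}
Fix $\theta\in(\theta_c,1)$. Let $T\doteq\Lambda(1/(2\theta))-2$, and suppose
that $T>0$. For $s\in[0,T]$ define
\[
r(s)\doteq\Lambda^{-1}\big(s+2-2e^{-s/2}\big),\qquad
a(s)\doteq\frac{w\theta r(s)}{1-\theta r(s)}.
\]
Then $\theta r\le1/2$, so $a$ is smooth and $0\le a\le w$. Also
$r'=(1+e^{-s/2})Q_\theta(r)$. We have let $r$ run slightly faster than the
Riccati flow. This shortens the horizon by at most $2$, and the resulting slack
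absorbs the external field.

\begin{lemma}\label{lem:test}
For $s\in[0,T]$ and $x\in[-1,1]$,
\[
H\big(x,a(s)x\big)-\tfrac12\big(a(s)+a'(s)\big)x^2\le Ch^2e^{s/2}(1+s)^2 .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:H} with $\lambda=ax$. Then $|x|=(1-\theta r)v$ and
$|\lambda|=w\theta rv$. In the resulting bound for $2H-ax^2$, the terms that do
not involve $h$ add up to
\[
w\theta v^2\Big[(2\gamma-1)r(1-\theta r)+(\gamma+\chi^2w)\theta r^2
+2m\chi\theta r+(m-1)\gamma\theta\Big].
\]
Since $2\gamma-1=-2\kappa$ and $2\kappa+\gamma+\chi^2w=\chi+\chi(m+\delta)=b_1$,
the bracket equals $Q_\theta(r)$. The terms that involve $h$ are
\[
h^2+2h\theta\big((m+\delta)r+m\big)v\le h^2+2hw\theta(1+r)v .
\]
Finally, $a'x^2=w\theta r'v^2=(1+e^{-s/2})\,w\theta Q_\theta(r)v^2$. Combining
these and maximizing over $v$,
\[
2H-(a+a')x^2\le h^2+2hw\theta(1+r)v-e^{-s/2}w\theta Q_\theta(r)v^2
\le h^2\Big(1+we^{s/2}\,\frac{\theta(1+r)^2}{Q_\theta(r)}\Big).
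\]
Since $\Lambda(r(s))\le s+2$, Lemma \ref{lem:ric}(a) bounds the last fraction by
$C(3+s)^2$.
\end{proof}

\subsection{Proof of Upper Bound}
\begin{proof}[Proof of Theorem \ref{thm:up}]
As $\fa_n$ is nondecreasing in $\beta$ and $L\to\infty$ when
$\theta\downarrow\theta_c$, it suffices to treat $\theta\in(\theta_c,1)$. By Lemma
\ref{lem:ric}(b), $T\ge L-C$. If $T\le0$, then $L\le C$, and the claim follows
from the trivial bound $\fa_n\le m\log2+h$. Assume then that $T>0$.

Let $k_0$ be the least $k\ge2$ with $t_k\ge e^{-T}t_n$, so that
$k_0/n\to e^{-T}$. Fix a control. For $k_0\le k\le n$ set
\[
s_k\doteq\log(t_n/t_k)\in[0,T],\qquad \alpha_k\doteq a(s_k)/t_k,\qquad
V_k\doteq\tfrac12\alpha_k\bar Y_k^2 .
\]
The $O(\cdot)$ terms below may depend on $\theta$, but not on $n$ or on the
control. With $\lambda_k\doteq\alpha_{k+1}\bar Y_k$,
\[
V_{k+1}-V_k=\lambda_k\psi(\bar\xi_{k+1})
+\tfrac12\alpha_{k+1}\psi(\bar\xi_{k+1})^2
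+\tfrac12(\alpha_{k+1}-\alpha_k)t_k^2\bar X_k^2 .
\]
The derivative of $t\mapsto t^{-1}a(\log(t_n/t))$ is $-t^{-2}(a+a')$, and $a$ is
smooth on $[0,T]$. Consequently $\alpha_{k+1}=O(1/k)$, and
\[
\lambda_k=a(s_k)\bar X_k+O(1/k),\qquad
(\alpha_{k+1}-\alpha_k)t_k^2=-a(s_k)-a'(s_k)+O(1/k).
\]
Now use \eqref{eq:dual} with $\lambda=\lambda_k$, the Lipschitz property of $H$,
and Lemma \ref{lem:test}. For $k_0\le k<n$ this gives
\[
\EE[J_k+V_{k+1}-V_k]\le Ch^2e^{s_k/2}(1+s_k)^2+O(1/k).
\]
We sum over $k$, using $V_n\ge0$ and $V_{k_0}\le wk_0/2$. For $k<k_0$ we use
$J_k\le m\log2+h$. Proposition \ref{prop:rep} then yields
\[
\fa_n\le\Big(m\log2+h+\frac w2\Big)\frac{k_0}{n}
+\frac{Ch^2}{n}\sum_{k=k_0}^{n-1}e^{s_k/2}(1+s_k)^2+O(1/n).
\]
The sum is a Riemann sum in $k/n$, and in the variable $s$ it acquires the
discount $e^{-s}$. Thus
\[
\limsup_{n\to\infty}\fa_n\le\Big(m\log2+h+\frac w2\Big)e^{-T}
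+Ch^2\int_0^Te^{-s}e^{s/2}(1+s)^2ds .
\]
The integral is bounded uniformly in $T$. Since $he^{-T}\le e^{-T}+h^2$ and
$T\ge L-C$, the theorem follows.
\end{proof}

\section{Lower Bound}\label{sec:low}

Consider percolation with parameter $\theta$ on $\clt$. For a vertex $u$, let
$D(u)$ be the number of open edges $uv$ such that the cluster of $v$ stays
infinite when $uv$ is removed. Write $D\doteq D(o)$ and
\[
\varrho(\theta)\doteq\tfrac12\EE(D-2)^+ .
\]
The main result of this section is the following.

\begin{theorem}\label{thm:low}
For $\theta\in(\theta_c,1)$, we have $\varrho(\theta)\ge ce^{-L}$ and
$\zeta(\theta)\ge ce^{-L/2}$.
\end{theorem}

\subsection{Overview}
Step 1 shows that $\varrho$ and $\zeta$ bound the pressure and the magnetization
from below. Step 2 derives differential equations for the survival probabilities.
In Step 3 we show that a vertex of log-age $L+2$ has a chance of order one of
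having several infinite branches, which gives the bound on $\varrho$. Step 4
converts this into the bound on $\zeta$.

In addition to opening edges, we mark each vertex independently with probability
$\eta\in[0,1)$. Let $\zeta_\eta(\theta)$ be the probability that $\clc$ is
infinite or contains a marked vertex. Clearly $\zeta_\eta\ge\max\{\zeta,\eta\}$.
When $\eta>0$, an infinite cluster contains a marked vertex almost surely.

\subsection{Step 1: Comparison with Percolation}
\begin{proposition}\label{prop:comp}
Let $\beta\ge0$. For $h\ge0$,
\[
\liminf_{n\to\infty}\fq_n(\beta,h)\ge\varrho(\theta)\log2+\log\cosh h,
\]
and for $h>0$, $\liminf_nM_n(\beta,h)\ge\zeta_\eta(\theta)$.
\end{proposition}

\begin{proof}
We begin with the magnetization. Represent the field by edges of strength $h$ from
every vertex to one extra vertex. The Gibbs average of $\sigma_v$ is the
probability that $v$ is connected to the extra vertex in the associated
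random-cluster model \cite[Chapter 1]{Gri}. In that model an edge of strength $J$
is open, given all other edges, with probability at least
$(1-e^{-2J})/(1+e^{-2J})=\tanh J$. So the model dominates independent percolation
with these parameters \cite[Chapter 3]{Gri}. It follows that $M_n$ is at least the
probability that $o_n$ is joined to a marked vertex by an open path of length at
most $\ell$. Let $n\to\infty$ using Theorem \ref{thm:loc}, and then let
$\ell\to\infty$.

For the pressure, let $\omega\subseteq E_n$ be the set of open edges and let
$k(\omega)$ be its number of clusters. The number of sets $F\subseteq\omega$ with
$\partial F=\emptyset$ is $2^{|\omega|-n+k(\omega)}$. Keeping only such $F$ in
\eqref{eq:ht} gives
\[
\clz_n\ge(\cosh h)^n\,\EE\big[2^{|\omega|-n+k(\omega)}\,\big|\,\clg_n\big].
\]
By Jensen's inequality it suffices to show that
$n^{-1}\EE[|\omega|-n+k(\omega)]\to\varrho$. Now $n^{-1}\EE k(\omega)$ is the
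expected reciprocal size of the cluster of $o_n$. This reciprocal is a uniform
limit of functions of a finite ball. By Theorem \ref{thm:loc}, the limit in
question therefore exists and equals
\begin{equation}\label{eq:rank}
m\theta-1+\EE|\clc|^{-1}=\EE\big[\tfrac12d(o)-1+|\clc|^{-1}\big],
\end{equation}
where $d(\cdot)$ denotes the open degree.

As a local limit of finite graphs, the percolated tree satisfies the mass
transport principle \cite{AL}. That is, for any nonnegative isomorphism invariant
rule of sending mass between vertices, the expected masses sent and received by
$o$ agree. We apply it twice.

First let each vertex $u$ of a finite cluster spread the mass $d(u)$ evenly over
its cluster. The degrees of a finite tree $\clc$ sum to $2(|\clc|-1)$. So the
event $\{|\clc|<\infty\}=\{D=0\}$ contributes zero to \eqref{eq:rank}.

Next let each $u$ with $D(u)=1$ send a unit mass to its neighbor in the infinite
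direction. The root receives $d(o)-D$ when $D\ge1$, and nothing otherwise. Hence
$\EE[d(o)-D;D\ge1]=\PP(D=1)$, and
\[
\EE[d(o)-2;D\ge1]=\EE[D-2;D\ge1]+\PP(D=1)=\EE(D-2)^+ .
\]
Thus \eqref{eq:rank} equals $\varrho$.
\end{proof}

\subsection{Step 2: The Survival Equations}
Call a vertex of $\clt$ \emph{good} if its open cluster, within the subtree of its
descendants, is infinite or contains a marked vertex. Let $\uO(s)$ and $\uY(s)$ be
the probabilities that a vertex with log-age $s$ and the given label is good.
Define
\begin{equation}\label{eq:pq}
p(s)\doteq\theta\chi\int_0^\infty e^{-\chi y}\uO(s+y)\,dy,\qquad
q(s)\doteq\theta\gamma\int_0^se^{\gamma y}\uY(s-y)\,dy .
\end{equation}
Each older child of a vertex of log-age $s$ is good and attached by an open edge
with probability $p(s)$. Given $\Gamma$, the number of younger children with these
two properties is Poisson with mean $\Gamma q(s)$. Averaging over $\Gamma$,
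\begin{equation}\label{eq:u}
1-\uO=(1-\eta)\frac{(1-p)^m}{(1+q)^{m+\delta+1}},\qquad
1-\uY=(1-\eta)\frac{(1-p)^{m-1}}{(1+q)^{m+\delta}} .
\end{equation}
By \eqref{eq:pq}, $p$ and $q$ are continuous. So $\uO,\uY$ are continuous, and
$p,q$ are continuously differentiable with
\begin{equation}\label{eq:ode}
p'=\chi p-\theta\chi\uO,\qquad q'=\gamma q+\theta\gamma\uY,\qquad q(0)=0 .
\end{equation}
Also $\theta\eta\le p\le\theta$ and $q(s)\le e^{\gamma s}$.

The functions $p$ and $q$ are nondecreasing. For $\eta>0$, they are the increasing
limits of the functions obtained by iterating \eqref{eq:pq} and \eqref{eq:u} from
$\uO=\uY=\eta$, which corresponds to looking for a mark within finitely many
generations. Each iteration preserves monotonicity in $s$. As $\eta\downarrow0$,
the probability of a finite cluster with a mark tends to zero. So $p$ and $q$
converge pointwise to their values at $\eta=0$, which are nondecreasing as well.

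\subsection{Step 3: Saturation by Time $L+2$}
\begin{lemma}\label{lem:sat}
There is $\varepsilon>0$, depending only on $(m,\delta)$, such that
$q(L+2)\ge\varepsilon$ for all $\theta\in(\theta_c,1)$ and $\eta\in[0,1)$.
\end{lemma}

\begin{proof}
By the convergence just noted we may assume $\eta>0$, so that $p>0$. Suppose that
$q(L+2)<\varepsilon\le1$, and let $s\in[0,L+1]$. Since $q'\ge\gamma q$,
\[
q(s)\le q(s+1)\le\varepsilon e^{-\gamma(L+1-s)} .
\]
As $m\ge2$, we have $\uY\ge p$. Since $p$ is nondecreasing and $p\le\theta$, it
follows from \eqref{eq:pq} that $q(s+1)\ge\theta\gamma p(s)\ge\gamma p(s)^2$.
Therefore
\begin{equation}\label{eq:small}
p(s)+q(s)\le C\sqrt\varepsilon\,e^{-\gamma(L+1-s)/2},\qquad 0\le s\le L+1 .
\end{equation}

The inequalities $1-p\le e^{-p}$, $\log(1+q)\ge q-q^2/2$ and
$1-e^{-y}\ge y-y^2/2$, applied to \eqref{eq:u}, give
\[
\uO\ge mp+(m+\delta+1)q-C(p+q)^2,\qquad
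\uY\ge(m-1)p+(m+\delta)q-C(p+q)^2 .
\]
Let $r\doteq q/p$. By \eqref{eq:ode} and the identity $\chi-\gamma=2\kappa$,
\[
r'=-2\kappa r+\frac{\theta(\gamma\uY+\chi r\uO)}{p}
\ge Q_\theta(r)-C(p+q)\,\theta(1+r)^2 .
\]
Up to the error term, this is the Riccati equation of Section \ref{sec:up}.

Let $\Delta(s)\doteq L-\Lambda(r(s))$. This is the time the exact Riccati flow
would need to blow up from $r(s)$. It is strictly positive, and $\Delta(0)=L$.
Dividing the last display by $Q_\theta(r)$ and using Lemma \ref{lem:ric}(a) and
\eqref{eq:small},
\[
\Delta'(s)\le-1+C\sqrt\varepsilon\,e^{-\gamma(L+1-s)/2}(1+\Delta(s))^2,\qquad
0\le s\le L+1 .
\]
Since $\Delta(0)<L+1$ and $\Delta(L+1)>0$, there is a first $s_1\in(0,L+1)$ with
$\Delta(s_1)=L+1-s_1$. On $[0,s_1]$ we have $\Delta(s)\le L+1-s$. Integrating over
this interval,
\[
L+1-s_1\le L-s_1+C\sqrt\varepsilon\int_0^\infty e^{-\gamma y/2}(1+y)^2dy .
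\]
This is false if $\varepsilon$ is small enough in terms of $(m,\delta)$.
\end{proof}

\subsection{Step 4: A Discounted Energy Identity}
From now on $\eta=0$.

\begin{lemma}\label{lem:energy}
For $\theta\in(0,1)$, we have $\varrho=(1-p(0))^m-1+mp(0)$.
\end{lemma}

\begin{proof}
Let $\Psi(p,q)\doteq(1-p)^m(1+q)^{-(m+\delta)}$, and let $\EE_s,\PP_s$ refer to
conditioning on the root having log-age $s$. Then
$\EE_sz^D=\Psi((1-z)p,(1-z)q)$, with $p,q$ evaluated at $s$. Hence
\[
\PP_s(D=0)=\Psi,\qquad \PP_s(D=1)=-p\Psi_p-q\Psi_q,\qquad
\EE_sD=mp+(m+\delta)q,
\]
where subscripts on $\Psi$ denote partial derivatives. Put
\[
U(p,q)\doteq\frac\theta w\big(\Psi-1+mp+(m+\delta)q\big),\qquad
\cle(s)\doteq U(p(s),q(s))-\kappa p(s)q(s).
\]
By \eqref{eq:u}, $U_p=\theta\gamma\uY$ and $U_q=\theta\chi\uO$. So \eqref{eq:ode}
reads $p'=\chi p-U_q$ and $q'=\gamma q+U_p$. Along the solution,
\[
U'=\chi pU_p+\gamma qU_q,\qquad (pq)'=pq+pU_p-qU_q .
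\]
Since $\chi-\kappa=\gamma+\kappa=1/2$, we obtain
\[
\cle-\cle'=U-\tfrac12(pU_p+qU_q)
=\frac{\theta}{2w}\big(\EE_sD-2+2\PP_s(D=0)+\PP_s(D=1)\big)
=\frac{\theta}{2w}\EE_s(D-2)^+ .
\]
Multiply by $e^{-s}$ and integrate over $[0,\infty)$. As
$|\cle(s)|\le Ce^{\gamma s}$ and $\gamma<1$, the boundary term at infinity
vanishes. The root's log-age has density $e^{-s}$, so
$\cle(0)=\theta\varrho/w$. Since $q(0)=0$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
With probability $e^{-L-2}$ the root has log-age $s\ge L+2$. For such $s$, Lemma
\ref{lem:sat} gives $q(s)\ge\varepsilon$. Then $D$ dominates a mixed Poisson
variable with parameter $\Gamma\varepsilon$, so $\PP_s(D\ge3)\ge c$. This proves
$\varrho\ge ce^{-L}$.

By Lemma \ref{lem:energy}, $\varrho\le\binom m2p(0)^2$. Hence
$p(0)\ge ce^{-L/2}$. Finally $\PP_s(D\ge1)\ge p(s)\ge p(0)$ for every $s$, and so
$\zeta\ge p(0)$.
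\end{proof}

\section{Proof of the Main Result}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The bounds of Theorem \ref{thm:low} hold trivially for $\theta\le\theta_c$, where
$L=\infty$. For $h\le1$ we have $\log\cosh h\ge ch^2$ and $\eta\ge ch$. So all
three lower bounds follow from Theorem \ref{thm:low}, Proposition \ref{prop:comp}
and the inequality $\zeta_\eta\ge\max\{\zeta,\eta\}$.

The upper bound in (a) is Theorem \ref{thm:up}. For (b), let
$h_1\doteq h+e^{-L/2}$. Since $\fq_n$ is convex in the field and
$0\le\fq_n\le\fa_n$,
\[
M_n(\beta,h)\le\frac{\fq_n(\beta,h+h_1)-\fq_n(\beta,h)}{h_1}
\le\frac{\fa_n(\beta,h+h_1)}{h_1}.
\]
By Theorem \ref{thm:up}, the upper limit of the right side is at most
$C(e^{-L}+4h_1^2)/h_1\le5Ch_1$. For (c), Proposition \ref{prop:comp} and part (b)
give $\zeta\le\zeta_\eta\le C(e^{-L/2}+h)$ for every $h\in(0,1]$. Let
$h\downarrow0$.
\end{proof}

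\section{Examples}\label{sec:ex}
Theorem \ref{thm:main} gives $M(\beta)\asymp\zeta(\theta)\asymp e^{-L/2}$. To
prove Corollary \ref{cor:main} it remains to find $L$ up to a bounded additive
error. The degree distribution of $\clg_n$ has power law exponent $3+\delta/m$,
and there are three regimes.

\begin{enumerate}
\item \emph{Finite degree variance, $\delta>0$.} For $\theta$ slightly above
$\theta_c$, let
\[
\Omega^2\doteq\theta^2b^2-(\kappa-\theta A)^2
=\big(\theta(A+b)-\kappa\big)\big(\theta(b-A)+\kappa\big)
=2\kappa b\,(\theta-\theta_c)\big(1+O(\theta-\theta_c)\big).
\]
Completing the square in $Q_\theta$, and noting that
$\kappa-\theta A\to\theta_cb>0$,
\[
L=\frac1\Omega\Big(\frac\pi2+\arctan\frac{\kappa-\theta A}{\Omega}\Big)
=\frac\pi\Omega+O(1).
\]
Now $\theta-\theta_c=(1-\theta_c^2)(\beta-\beta_c)(1+O(\beta-\beta_c))$, and
\[
2\kappa b=\delta w^{-2}\sqrt{m(m-1)(m+\delta)(m+\delta+1)} .
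\]
This gives $L=2K/\sqrt{\beta-\beta_c}+O(1)$.

\item \emph{The Barab\'asi--Albert graph, $\delta=0$.} Here $\beta_c=0$ and
$Q_\theta(r)=\frac\theta2(r+1)\big((m+1)r+m-1\big)$. By partial fractions,
\[
L=\frac1\theta\log\frac{m+1}{m-1}=\frac1\beta\log\frac{m+1}{m-1}+O(\beta).
\]

\item \emph{Infinite degree variance, $\delta<0$.} Again $\beta_c=0$. Let
$\ell\doteq|\kappa|+\theta A$, and for small $\theta$ let
$\ell'\doteq(\ell^2-\theta^2b^2)^{1/2}=|\kappa|+O(\theta)$. Then
\[
L=\frac1{\ell'}\log\frac{\ell+\ell'}{\theta b}
=\frac1{|\kappa|}\log\frac1\beta+O(1).
\]
Hence $e^{-L/2}\asymp\beta^{1/(2|\kappa|)}=\beta^{(2m+\delta)/|\delta|}$.
\end{enumerate}

\appendix
\section{An Auxiliary Result}
\begin{lemma}\label{lem:ric}
Let $\theta\in(\theta_c,1)$.
\begin{enumerate}
\item[(a)] For all $r\ge0$,
\[
N(r)\doteq\frac{\theta(1+r)^2}{Q_\theta(r)}
\le C\big(1+\min\{\Lambda(r),L-\Lambda(r)\}\big)^2 .
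\]
\item[(b)] $L-\Lambda(1/(2\theta))\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $Q_\theta(r)=c_0-2c_1r+c_2r^2$, where $c_0=\theta b_0$,
$c_1=\kappa-\theta A$ and $c_2=\theta b_1$. If $c_1\le0$, then
$Q_\theta(r)\ge\theta(b_0+b_1r^2)$ and $N\le C$.

Otherwise $\theta>\theta_c$ gives $0<c_1<\sqrt{c_0c_2}$, so the quadratic form
$c_0x^2-2c_1xy+c_2y^2$ is positive definite. Differentiating,
\[
\frac{d}{dr}\sqrt{N(r)}
=\sqrt\theta\;\frac{(c_0+c_1)-(c_1+c_2)r}{Q_\theta(r)^{3/2}} .
\]
The numerator is the associated inner product of the vectors $(1,r)$ and $(1,-1)$.
By the Cauchy--Schwarz inequality its absolute value is at most
$(Q_\theta(r)Q_\theta(-1))^{1/2}$, and $Q_\theta(-1)\le C$. Hence
$|(\sqrt N)'|\le C/Q_\theta=C\Lambda'$. Since $N(0)=1/b_0$ and $N(\infty)=1/b_1$,
the claim follows by integrating from $0$ and from $\infty$.

(b) For $r\ge1/(2\theta)$,
\[
Q_\theta(r)\ge\theta b_1r^2-2\kappa^+r\ge(b_1-4\kappa^+)\theta r^2 .
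\]
The constant $b_1-4\kappa^+$ is positive. This is clear if $\kappa\le0$, and if
$\kappa>0$ then $b_1\ge3\chi>4\chi-2=4\kappa$. Therefore
$L-\Lambda(1/(2\theta))\le2/(b_1-4\kappa^+)$.
\end{proof}

\end{document}
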